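\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf Sharp convolution estimates on the Hamming cube\\ for any number of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_1,\ldots,f_n$ be nonnegative functions on $\{0,1\}^m\subset\Z^m$. We show that $\|f_1*\cdots*f_n\|_r\le\prod_j\|f_j\|_p$ for $1\le r\le2$, and that the reverse inequality holds for $0<r\le1$, with the best possible exponent
$$
p=\frac{nr}{\log_2\sum_{k=0}^n\binom nk^r}.
$$
This was known for $n=2$, for $r=2$ (additive energies), and in the limit $r\to0$ (sumsets). At $r=1$ it yields a sharp lower bound for the entropy of a sum of $n$ independent random vertices of the cube. The proof rests on an inequality of Alexandrov--Fenchel type for convolutions. When $n$ exceeds an absolute constant we also find the best exponent for every $r>2$. The same formula holds for even $n$, while for odd $n$ it breaks down at $r\sim\pi^2n/(2\ln n)$.
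\end{abstract}

\section{Introduction}

We regard the Hamming cube $\{0,1\}^m$ as a subset of $\Z^m$. For $f_1,\ldots,f_n:\{0,1\}^m\to[0,\infty)$ and $x\in\Z^m$ put
$$
f_1*\cdots*f_n(x):=\sum_{x_j\in\{0,1\}^m\,:\,x_1+\cdots+x_n=x}f_1(x_1)\cdots f_n(x_n).
$$
We write $\|f\|_r:=(\sum_x|f(x)|^r)^{1/r}$ for all $r>0$, and for $n\ge2$ we set
$$
p_{n,r}:=\frac{nr}{\log_2\sum_{k=0}^n\binom nk^r}.
$$
The first theorem is the sharp Young inequality on the cube, together with its reverse form.

\begin{theorem}\label{main}
Let $n\ge2$, $m\ge1$, $f_1,\ldots,f_n:\{0,1\}^m\to[0,\infty)$, and $p=p_{n,r}$. If $1\le r\le2$, then
\begin{align}\label{young}
\|f_1*\cdots*f_n\|_r\le\prod_{j=1}^n\|f_j\|_p .
\end{align}
If $0<r\le1$, then the reverse inequality holds. Constant functions give equality, so the exponent cannot be improved in either case.
\end{theorem}

For $r>2$ the parity of $n$ starts to matter. Denote by $p^*_{n,r}$ the largest $p$ for which (\ref{young}) holds for all $m$ and all $f_1,\ldots,f_n$.

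\begin{theorem}\label{large}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$ and $2<r<\infty$.
\begin{itemize}
\item[\textup{(i)}] The exponent $p^*_{n,r}$ is the largest $p$ such that
\begin{align}\label{one}
\sum_{k=0}^n\binom nk^rx^{kr}\le(1+x^p)^{nr/p}\quad\text{for all }x>0.
\end{align}
\item[\textup{(ii)}] If $n$ is even, then $p^*_{n,r}=p_{n,r}$.
\item[\textup{(iii)}] Let $0<\delta<1$, and let $n$ be odd and large enough in terms of $\delta$. Then
$$
p^*_{n,r}=p_{n,r}\ \text{ if }\ r\le(1-\delta)\frac{\pi^2n}{2\ln n},\qquad
p^*_{n,r}<p_{n,r}\ \text{ if }\ r\ge(1+\delta)\frac{\pi^2n}{2\ln n}.
$$
\end{itemize}
\end{theorem}

Here are two applications (see Section~\ref{cors}). Given finite collections of finite sets $X_1,\ldots,X_n$ and a multiset $A$, let $\mathcal N(A)$ be the number of tuples $(A_1,\ldots,A_n)\in X_1\times\cdots\times X_n$ whose union, counted with multiplicity, is $A$. If $A$ is a set, this is the number of its disjoint partitions with $j$th part in $X_j$.

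\begin{corollary}\label{sets}
For $1\le r\le2$, and for every $r\ge1$ if $n\ge n_0$ is even,
$$
\sum_A\mathcal N(A)^r\le\big(|X_1|\cdots|X_n|\big)^{\frac1n\log_2\sum_k\binom nk^r}.
$$
The reverse inequality holds for $0<r\le1$. There is equality when every $X_j$ is the power set of the same finite set.
\end{corollary}

\begin{corollary}\label{entropy}
Let $H$ be the Shannon entropy in bits, and let $B_n$ be the binomial distribution with parameters $n$ and $1/2$. For independent random vectors $\xi_1,\ldots,\xi_n$ in $\{0,1\}^m$,
$$
H(\xi_1+\cdots+\xi_n)\ge\frac{H(B_n)}{n}\sum_{j=1}^nH(\xi_j),
$$
with equality for uniformly distributed vectors.
\end{corollary}

Kane--Tao~\cite{KT} (for $n=3$) and Ivanisvili~\cite{Iv} (for all $n$) found the sharp estimate for the convolution at the single point $(1,\ldots,1)$, and used it to count disjoint partitions. For norms of the whole convolution, three parts of Theorem~\ref{main} were known. The case $r=2$ follows, by Plancherel's identity and H\"older's inequality, from the bounds for additive energies in \cite{KT} ($n=2$), de Dios Pont--Greenfeld--Ivanisvili--Madrid~\cite{DGIM} ($n\le10$), and Kova\v c~\cite{Ko} (all $n$). The case $n=2$ was proved for all $r\ge1$ by Beltran--Ivanisvili--Madrid--Patil~\cite{BIMP} and by Crmari\'c--Kova\v c--Shiraki~\cite{CKS}. The first of these papers also has the reverse inequality for $n=2$, and the second has Corollary~\ref{entropy} for $n=2$. Finally, the limit $r\to0$ is the sharp sumset estimate on the cube, which goes back to \cite{Wo,HS,LLS,BKMP}. Gon\c calves--Radchenko~\cite{GR} recently extended that estimate to larger alphabets.

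We do not determine $p^*_{n,r}$ when $r>2$ and $3\le n<n_0$, and we have not computed $n_0$.

\section{The proof of Theorem~\ref{main}}

As in \cite{KT,Iv} we use induction on $m$, and all the work is in the basis. For $r=1$ the theorem is an identity, so let $r\ne1$.

\subsection{Basis: $m=1$}

We first compare $n$ arbitrary functions with $n$ equal ones. Write $f^{*n}$ for the convolution of $n$ copies of $f$.

\begin{theorem}\label{AF}
Let $f_1,\ldots,f_n:\{0,1\}\to[0,\infty)$, and let $R=f_3*\cdots*f_n$ \textup{(}the unit mass at $0$ if $n=2$\textup{)}. If $1\le r\le2$, then
\begin{align}
\|f_1*f_2*R\|_r^2&\le\|f_1*f_1*R\|_r\,\|f_2*f_2*R\|_r,\label{af1}\\
\|f_1*\cdots*f_n\|_r^n&\le\prod_{j=1}^n\|f_j^{*n}\|_r.\label{af2}
\end{align}
If $0<r\le1$, then both inequalities are reversed.
\end{theorem}

The range of $r$ is optimal: for $r>2$ the choice $n=2$, $f_1=(1,x)$, $f_2=(x,1)$ with small $x$ violates (\ref{af1}). The limiting case $r\to0$, in which convolution becomes sup-convolution, is contained in \cite{GR}, where it is derived from the Alexandrov--Fenchel inequality for mixed volumes.

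\begin{lemma}\label{diag}
Let $p=p_{n,r}$. Inequality \textup{(\ref{one})} holds for $1<r\le2$, and its reverse holds for $0<r<1$.
\end{lemma}

The lemma compares $\|f^{*n}\|_r$ with $\|f\|_p^n$ for $f=(1,x)$. Together with (\ref{af2}) it proves the basis.

\subsubsection{The proof of Theorem~\ref{AF}}

We begin by deducing (\ref{af2}) from (\ref{af1}). Normalize $\|f_j^{*n}\|_r=1$. Among the nonnegative integer vectors $(k_j)$ with sum $n$ that maximize $\|f_1^{*k_1}*\cdots*f_n^{*k_n}\|_r$, choose one with the largest $\sum k_j^2$. Suppose $k_i\ge k_j\ge1$ for some $i\ne j$. By (\ref{af1}), replacing $(k_i,k_j)$ with $(k_i+1,k_j-1)$ gives another maximizer, and it has a larger sum of squares. So only one $k_j$ is nonzero, and the maximum is $1$. For $r<1$ use the minimum instead.

In (\ref{af1}) we may assume by continuity that $r\ne1,2$ and that all $f_j$ are positive on $\{0,1\}$. Then $\ln R_k$ is concave on $\{0,\ldots,n-2\}$. Continue it linearly to $\Z$, with slope $1/\delta$ on the left and $-1/\delta$ on the right, and add $\delta'k-\delta k^2$ with a generic $\delta'\in(0,\delta)$. As $\delta\to0$ the resulting sequence tends to $R$ in $\ell^r$. Hence we may assume that $R$ is positive on $\Z$, has Gaussian decay, and
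\begin{align}\label{ratio}
R_k/R_{k-1}\ \text{ decreases strictly from $\infty$ to $0$ and never equals }1.
\end{align}

Identify a nonzero function $f$ with the point $(f(0),f(1))$ of $Q=[0,\infty)^2\setminus\{0\}$. We study the signature of the kernel
$$
\Phi(f,g):=\|f*g*R\|_r^r=\sum_{k\in\Z}\Phi_k(f,g),\qquad\Phi_k(f,g):=\big(f*g*R(k)\big)^r .
$$
Passing from the signatures of the terms to that of the sum is in the spirit of the Bochner method for mixed volumes~\cite{SvH}.

Let $[f]$ be evaluation at $f$, acting on smooth functions on $Q$, and put
$$
E_0=[(1,0)],\quad E_1=[(0,1)],\quad E_0'=\tfrac{d}{ds}\big|_{s=0}[(1,s)],\quad E_1'=\tfrac{d}{ds}\big|_{s=0}[(s,1)].
$$
Let $\mathcal V$ be the real span of $E_0'$, $E_1'$ and all $[f]$. Every smooth symmetric kernel on $Q$ defines a symmetric bilinear form on $\mathcal V$, which we denote by the same letter.

Fix $k$, and consider the matrix
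$$
M=(R_{k-i-j})_{i,j\in\{0,1\}}=\begin{pmatrix}a&b\\b&c\end{pmatrix},\qquad b^2>ac .
$$
Then $M(f,g):=f^TMg=f*g*R(k)$ and $Mf(j)=f*R(k-j)$. Set $\xi(f)=\sqrt{b^2-ac}\,f(1)/Mf(0)$, so that $0\le\xi\le\sqrt{1-ac/b^2}<1$. Since $aM(f,g)=Mf(0)Mg(0)(1-\xi(f)\xi(g))$, we have
\begin{align}\label{series}
\Phi_k(f,g)=\Big(\frac{Mf(0)\,Mg(0)}{a}\Big)^r\sum_{l=0}^\infty(-1)^l\binom rl\xi(f)^l\xi(g)^l .
\end{align}
The Gram matrix of $E_0,E_1$ with respect to $\Phi_k$ is $G=\left(\begin{smallmatrix}a^r&b^r\\b^r&c^r\end{smallmatrix}\right)$, and $\det G<0$. So their span contains both a positive and a negative vector.

\medskip
\noindent\emph{The case $0<r<1$.}
Only the coefficient with $l=0$ in (\ref{series}) is positive. Hence $\Phi_k\le0$ on a hyperplane, and therefore on the orthogonal complement of any positive vector. Take $\mu\in\mathcal V$, and let $h_k$ be the value of $\mu$ on the function $f\mapsto(f*R(k))^r$. Then $\Phi_k(\mu,E_0)=h_k$ and $\Phi_k(\mu,E_1)=h_{k-1}$. Put $\rho_k=R_k^r$ and $\Delta_k=\rho_k-\rho_{k-1}\ne0$. Projecting $\mu$ onto the span of $E_0,E_1$ we obtain
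\begin{align*}
\Phi_k(\mu,\mu)&\le(h_k,h_{k-1})\,G^{-1}(h_k,h_{k-1})^T\\
&=\frac{h_k^2}{\Delta_k}-\frac{h_{k-1}^2}{\Delta_{k-1}}
-\frac{\rho_{k-1}\Delta_k\Delta_{k-1}}{\rho_{k-1}^2-\rho_k\rho_{k-2}}\Big(\frac{h_k}{\Delta_k}-\frac{h_{k-1}}{\Delta_{k-1}}\Big)^2 .
\end{align*}
We now sum over $k$; this step is a discrete form of the Brascamp--Lieb variance inequality~\cite{BL}. The first two terms telescope to zero, because $|h_k|=O(\rho_k+\rho_{k-1})=O(|\Delta_k|)$ as $|k|\to\infty$. By (\ref{ratio}), $\Delta_k\Delta_{k-1}>0$ for all but one value $k=k_*$. Thus $\Phi(\mu,\mu)\le0$ under the single linear condition $h_{k_*}/\Delta_{k_*}=h_{k_*-1}/\Delta_{k_*-1}$. It follows that the matrix $(\Phi(f_i,f_j))_{i,j=1,2}$ is not positive definite. Its diagonal is positive, so its determinant is nonpositive. This is the reverse of (\ref{af1}).

\medskip
\noindent\emph{The case $1<r<2$.}
We show that $\Phi$ is positive semidefinite, so that (\ref{af1}) is the Cauchy--Schwarz inequality. Put $\theta=r-1$ and
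$$
L_k(f,g):=\sum_{i,j\in\{0,1\}}M_{ij}^{1-\theta}\,f(i)Mf(j)^\theta\,g(j)Mg(i)^\theta .
$$
The substitution $l=k-i-j$ gives
$$
\sum_kL_k(f,g)=\sum_lR_l^{1-\theta}\,\Psi_l(f)\Psi_l(g),\qquad\Psi_l(f)=\sum_{i\in\{0,1\}}f(i)\big(f*R(l+i)\big)^\theta,
$$
which is positive semidefinite. It remains to prove that each $K:=\Phi_k-L_k$ is positive semidefinite.

Let $W$ be the span of $E_0,E_1,E_0',E_1'$, and let orthogonality refer to $\Phi_k$. Fix a negative vector $w_0\in W$. Only the coefficient with $l=1$ in (\ref{series}) is negative, so $\Phi_k\ge0$ on $w_0^\perp\supset W^\perp$. A vector in $W\cap W^\perp$ is a null vector in $w_0^\perp$. By Cauchy--Schwarz it is orthogonal to $w_0^\perp$, and hence to all of $\mathcal V$. Since $\dim W<\infty$, this implies $\mathcal V=W+W^\perp$. Next,
$$
\Phi_k([f],E_j)=Mf(j)^\theta Mf(j),\qquad\Phi_k([f],E_j')=r\,Mf(j)^\theta Mf(1-j).
$$
As $M$ is invertible, every $\mu\in W^\perp$ annihilates the four functions $f(i)Mf(j)^\theta$, and so $L_k(\mu,\cdot)=0$. Therefore, for $w\in W$ and $\mu\in W^\perp$,
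$$
K(w+\mu,w+\mu)=K(w,w)+\Phi_k(\mu,\mu)\ge K(w,w),
$$
and we only have to examine $K$ on $W$.

Let $\varphi(z)=1-\theta+\theta z-z^\theta\ge0$ and
$$
Z_{ij}=\frac{Mf(j)\,Mg(i)}{M_{ij}\,M(f,g)}=1+(-1)^{i+j}\frac{(b^2-ac)f(1-i)g(1-j)}{M_{ij}\,M(f,g)} .
$$
Both $\sum f(i)g(j)M_{ij}$ and $\sum f(i)g(j)M_{ij}Z_{ij}$ are equal to $M(f,g)$. Hence
$$
K(f,g)=M(f,g)^\theta\sum_{i,j}f(i)g(j)M_{ij}\,\varphi(Z_{ij}).
$$
Since $\varphi(1)=\varphi'(1)=0$, this formula shows that $K(E_0,\cdot)=K(E_1,\cdot)=0$ and that, with $\lambda=b^2/(ac)>1$,
$$
K(E_0',E_0')=a^\theta c\,\varphi(\lambda),\qquad K(E_1',E_1')=c^\theta a\,\varphi(\lambda),\qquad K(E_0',E_1')=b^r\varphi(1/\lambda).
$$
So $K\ge0$ on $W$ if and only if $\varphi(\lambda)\ge\lambda^{r/2}\varphi(1/\lambda)$. By Taylor's formula,
$$
\frac{\varphi(\lambda)}{\lambda\varphi(1/\lambda)}
=\frac{\int_1^\lambda(\lambda-z)z^{\theta-2}\,dz}{\int_1^\lambda(\lambda-z)z^{-1-\theta}\,dz}=\E e^{(2\theta-1)U},
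$$
where $U$ has density proportional to $(\lambda-e^u)e^{-\theta u}$ on $[0,\ln\lambda]$. This density decreases, so $\E U\le\frac12\ln\lambda$. By Jensen's inequality,
$$
\E e^{(2\theta-1)U}\ge\E e^{(\theta-1)U}\ge\lambda^{(\theta-1)/2}=\lambda^{r/2-1}.
$$
The theorem is proved.\qed

\subsubsection{The proof of Lemma~\ref{diag}}

Put $\alpha=r/p$ and $N=\alpha n$, so that $2^N=\sum_k\binom nk^r>n+1$. Let $\epsilon=1$ if $r<1$ and $\epsilon=-1$ if $r>1$. Comparing $\sum\binom nk^r$ with $2^n$ and $2^{nr}$, we see that $r<\alpha<1$ in the first case and $1<\alpha<r\le2$ in the second. With $x^r=e^s$, we must show that the even function
$$
D(s):=\epsilon\,e^{-ns/2}\Big(\sum_{k=0}^n\binom nk^re^{ks}-(1+e^{s/\alpha})^N\Big)
$$
is nonnegative. Notice that $D(0)=0$.

The case $n=2$ is contained in \cite{BIMP}, and it takes only a few lines. The function $\ln(1+2^ry+y^2)-2\alpha\ln(1+y^{1/\alpha})$ vanishes at $0,1,\infty$, is invariant under $y\mapsto1/y$, and has sign $\epsilon$ near $0$. Its derivative has the sign of $2^ry+2y^2-2y^{1/\alpha}-2^ry^{1+1/\alpha}$, which has at most three positive zeros by Descartes' rule. By Rolle's theorem the function has no further zeros. From now on $n\ge3$.

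We expand $(1+e^{s/\alpha})^N$ in integer powers of $e^s$. Binomial coefficients with real arguments are defined through the gamma function. Hara and Hino~\cite[Theorem~1.3]{HH} proved that for $0<\alpha<2$, $n\in\mathbb N$ and $0<\lambda\le1$,
\begin{multline*}
(1+\lambda)^{\alpha n}=\alpha\sum_{k=0}^n\binom{\alpha n}{\alpha k}\lambda^{\alpha k}\\
+\frac{\alpha\lambda^\alpha\sin\pi\alpha}{\pi}\int_0^1t^{\alpha-1}(1-t)^{\alpha n}
\Big(\frac1{|t^\alpha-\lambda^\alpha e^{-i\pi\alpha}|^2}+\frac{\lambda^{\alpha n}}{|e^{-i\pi\alpha}-(\lambda t)^\alpha|^2}\Big)dt .
\end{multline*}
Define
\begin{gather*}
d(y)=\epsilon\Big(\binom ny^r-\alpha\binom N{\alpha y}\Big),\qquad
\chi(u)=\frac1{\cosh u-\cos\pi\alpha},\qquad\omega(u)=1-(1-e^{u/\alpha})_+^N,\\
V(s)=\frac{|\sin\pi\alpha|}{2\pi}\int_{\mathbb R}\chi(s-u)\omega(u)\,du,\qquad
Y(s)=e^{-ns/2}V(s)+e^{ns/2}V(-s)>0 .
\end{gather*}
Substitute $\lambda^\alpha=e^s$ and $t^\alpha=e^u$, and use $\frac{\sin\pi\alpha}{2\pi}\int_{\mathbb R}\chi=1-\alpha$. The integral term in the identity becomes $(1-\alpha)(1+e^{ns})-\epsilon e^{ns/2}Y(s)$. Since $\epsilon d(0)=\epsilon d(n)=1-\alpha$, we arrive at
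\begin{align}\label{rep}
D(s)=\sum_{k=1}^{n-1}d(k)\cosh\big((\tfrac n2-k)s\big)+Y(s).
\end{align}
This holds for $s\le0$, and by symmetry for all $s$. Let $\kappa=\max\{1,\frac1{2\alpha}\}\le\frac n2$. We will check three facts.
\begin{itemize}
\item[(a)] If $0\le y\le n/2$ and $d(y)\ge0$, then $d\ge0$ on $[0,y]$.
\item[(b)] $Y(s)\ge Y(0)\cosh((\frac n2-\kappa)s)$ for all $s$.
\item[(c)] If $\alpha<1/2$, then $d(\kappa)\ge0$.
\end{itemize}
They imply the lemma. Indeed, $D(0)=0<Y(0)$, so there is a least integer $k_0\in[1,n/2]$ with $d(k_0)<0$. By (a) and (c), $k_0\ge\kappa$, and $d(k)<0$ exactly when $k_0\le k\le n-k_0$. Hence each term on the right of (\ref{rep}) is at least its value at $0$ times $\cosh((\frac n2-k_0)s)$. Summing gives $D(s)\ge0$.

\medskip
\noindent\emph{Proof of \textup{(a)}.}
The sign of $d(y)$ is that of $g(\frac n2-y)$, where $g$ is the even function defined by
$$
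g(\tfrac n2-y)=\epsilon\Big(r\ln\binom ny-\ln\binom N{\alpha y}-\ln\alpha\Big).
$$
Let $\psi=\Gamma'/\Gamma$. Computing $g''$ from $\psi'(z+1)=\int_0^\infty\frac{te^{-zt}}{e^t-1}dt$ and integrating once, we get
$$
g'(w)=\int_0^\infty\frac{2\sinh(wt)\,e^{-nt/2}}{e^t-1}\;\epsilon\Big(\frac{e^t-1}{e^{t/\alpha}-1}-r\Big)dt .
$$
The ratio $(e^t-1)/(e^{t/\alpha}-1)$ decreases from $\alpha$ to $0$ if $\alpha<1$, and increases from $\alpha$ to $\infty$ if $\alpha>1$. So for $w>0$ the integrand changes sign once, from plus to minus, at a point $t_0$ independent of $w$. The ratio $\sinh(wt)/\sinh(wt_0)$ decreases in $w$ when $t<t_0$, and increases when $t>t_0$. Thus $g'(w)/\sinh(wt_0)$ decreases, and on every interval $[w,n/2]$ with $w\ge0$ the minimum of $g$ is attained at an endpoint. As $g(n/2)=-\epsilon\ln\alpha>0$, this proves (a).

\medskip
\noindent\emph{Proof of \textup{(b)}.}
Let $\partial$ denote differentiation, and put $\mathcal L=(n-\kappa-\partial)(\kappa-\partial)$. If $\mathcal LV\ge0$, then $Y''\ge(\frac n2-\kappa)^2Y$, and (b) follows because $Y$ is even. Since $V$ is a convolution of nonnegative functions, it is enough to show that $\mathcal L\omega\ge0$ or that $\mathcal L\chi\ge0$.

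Suppose first that $\alpha>1$. Then $\kappa=1$, and $\omega\in C^2$ because $N>3$. For $u\ge0$ we have $\mathcal L\omega=n-1$. For $u<0$ and $z=e^{u/\alpha}$,
$$
\Omega:=(1-\partial)\omega=\Big(1-\frac1\alpha\Big)N\int_0^z(1-t)^{N-1}dt+\frac{N(N-1)}\alpha\int_0^zt(1-t)^{N-2}dt .
$$
Here $\Omega/z^2$ is positive and decreasing in $z$. Hence $\partial\Omega\le\frac2\alpha\Omega\le(n-1)\Omega$, that is, $\mathcal L\omega\ge0$.

Suppose next that $1/2\le\alpha<1$. Again $\kappa=1$. Put $c=-\cos\pi\alpha\ge0$ and $z=e^u$. Then
$$
\Omega:=(1-\partial)\chi=\frac{z+c}{(\cosh u+c)^2},\qquad
\frac{\partial\Omega}\Omega=2+\frac z{z+c}-\frac{4z(z+c)}{z^2+2cz+1}.
$$
The last expression is at most $3$, so $\mathcal L\chi\ge0$ for $n\ge4$. If $n=3$, then $\alpha>2/3$ and $c>1/2$. In this case $4(z+c)^2\ge z^2+2cz+1$, so the expression is at most $2$, as required.

Finally let $\alpha<1/2$. From $2^{n/2}>2^N>n+1$ we get $n\ge6$ and
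\begin{align}\label{N}
N>\log_27>2.8 .
\end{align}
Put $\vartheta=\pi\alpha$, $c=\cos\vartheta>0$, and
$$
\xi=-\frac{\sin\vartheta\sinh u}{\cosh u-c},\qquad\eta=\frac{1-c\cosh u}{\cosh u-c},\qquad\xi^2+\eta^2=1 .
$$
We have $(\ln\chi)'=\xi/\sin\vartheta$ and $(\ln\chi)''=-\eta(\eta+c)/\sin^2\vartheta$. Therefore
$$
\sin^2\vartheta\;\frac{\mathcal L\chi}\chi=(\kappa\sin\vartheta-\xi)\big((n-\kappa)\sin\vartheta-\xi\big)-\eta^2-c\eta .
$$
The function $\sin\vartheta/\vartheta$ is concave on $[0,\pi/2]$, so
$$
\kappa\sin\vartheta=\frac{\pi\sin\vartheta}{2\vartheta}\ge1+\Big(1-\frac2\pi\Big)\Big(\frac\pi2-\vartheta\Big)\ge1+\frac c3 .
$$
Also $n-\kappa=(2N-1)\kappa\ge4\kappa$, and $\eta^2+c\eta\le\frac32\eta^2+\frac12c^2\le3(1-\xi)+\frac12c^2$. Hence
$$
\sin^2\vartheta\;\frac{\mathcal L\chi}\chi\ge3\Big(1+\frac c3-\xi\Big)-3(1-\xi)-\frac{c^2}2\ge0 .
$$

\medskip
\noindent\emph{Proof of \textup{(c)}.}
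Concavity of $\psi$ gives $\psi(y+1)-\psi(y+1-\kappa)\ge\kappa/y$ for $y\ge\kappa$. Integrating from $\kappa$ to $n$ we get $\binom n\kappa\ge(n/\kappa)^\kappa$, that is, $\binom n\kappa^{2r}\ge(2N)^p$.

The quantity $\Gamma(N+1)^2/\big(\Gamma(N+\frac12)^2(N+\frac13)\big)$ increases when $N$ is replaced by $N+1$, and it tends to $1$ at infinity. So it is at most $1$, and by (\ref{N}),
$$
\binom N{1/2}^2\le\frac4\pi\Big(N+\frac13\Big)\le\frac{10}7N .
$$
Thus it suffices to show that $(2\alpha)^2(2N)^{1-p}\le28/5$.

By H\"older's inequality $2^N\le(n+1)^{1-r}2^{rn}\le(n+1)2^{pN}$. Hence $(2N)^{1-p}\le(n+1)^\gamma$ with $\gamma=\log_2(2N)/N\le1$. Since $2\alpha<1$, we get $(2\alpha)^2(2N)^{1-p}\le(2N+1)^\gamma$. Using $\ln^2y\le4y/e^2$ for $y\ge1$, and (\ref{N}), we conclude that
$$
\gamma\ln(2N+1)\le\frac{\ln^2(2N+\frac12)}{N\ln2}\le\frac{8N+2}{e^2N\ln2}<1.71<\ln\frac{28}5 .
$$
This proves (c), and with it the lemma.\qed

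\subsection{Inductive step}\label{step}

The argument is the usual one \cite{KT,Iv,BIMP}, and it works for any $p,r>0$. Let $r\ge1$, and suppose that (\ref{young}) holds in dimensions $1$ and $m$. For $f_j$ on $\{0,1\}^{m+1}$ and $i\in\{0,1\}$, put $f_j^i=f_j(\cdot,i)$ and $g_j(i)=\|f_j^i\|_p$. Minkowski's inequality and the case of dimension $m$ give
$$
\|f_1*\cdots*f_n(\cdot,k)\|_r\le\sum_{i_1+\cdots+i_n=k}\|f_1^{i_1}*\cdots*f_n^{i_n}\|_r\le g_1*\cdots*g_n(k).
$$
Now take the $\ell^r$ norm in $k$, apply the basis, and notice that $\|g_j\|_p=\|f_j\|_p$. For $r<1$ every inequality here is reversed, including Minkowski's, because the functions are nonnegative. Theorem~\ref{main} follows.

\subsection{The proof of Corollaries~\ref{sets} and~\ref{entropy}}\label{cors}

For Corollary~\ref{sets}, view all the sets as subsets of $\{1,\ldots,m\}$, and apply Theorem~\ref{main} or Theorem~\ref{large}(ii) to the indicator functions of $X_1,\ldots,X_n\subset\{0,1\}^m$.

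For Corollary~\ref{entropy}, let $f_j$ be the law of $\xi_j$. Both sides of (\ref{young}) equal $1$ at $r=1$, so we may compare their right derivatives there. Every finitely supported probability distribution $f$ satisfies $\frac d{dr}\log_2\|f\|_r=-H(f)$ at $r=1$. Moreover,
\begin{align}\label{pB}
n\Big(1-\frac1{p_{n,r}}\Big)=-\log_2\|B_n\|_r,
\end{align}
so $\frac d{dr}p_{n,r}=H(B_n)/n$ at $r=1$. The corollary follows by the chain rule.

\section{The proof of Theorem~\ref{large}}

By Section~\ref{step} we may take $m=1$. Throughout this section $r>2$, $n$ is large, and $C,c>0$ are absolute constants. By Theorem~\ref{main} and $\|\cdot\|_r\le\|\cdot\|_2$, both (\ref{young}) and (\ref{one}) hold for $p=p_{n,2}$. Both fail for $p>p_{n,r}$. So we only consider $p_{n,2}\le p\le p_{n,r}$.

We have $(4n)^{-1/2}\le\|B_n\|_2^2=4^{-n}\binom{2n}n\le n^{-1/2}$, and $\|B_n\|_r\ge\|B_n\|_2^{2(1-1/r)}$ by H\"older's inequality. Therefore (\ref{pB}) gives
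\begin{align}\label{size}
\frac14\log_2n\le n\Big(1-\frac1p\Big)\le\frac12\Big(1-\frac1r\Big)\log_2(4n).
\end{align}

\subsection{Reduction to equal functions}

\begin{lemma}\label{loc}
Let $f_1,\ldots,f_n$ be probability distributions on $\{0,1\}$, and put $q_j=\min f_j$ and $q=\frac1n\sum q_j$. If $q\le0.3$, then \textup{(\ref{young})} holds.
\end{lemma}

\begin{proof}
Let $F=f_1*\cdots*f_n$. For $|y|\le1$ we have $|f_j(0)+f_j(1)e^{i\pi y}|\le e^{-q_jy^2}$. By Fourier inversion,
$$
\max F\le\int_0^1e^{-nqy^2}dy\le\int_0^1\big(1+\tfrac23nqy^2\big)^{-3/2}dy=\big(1+\tfrac23nq\big)^{-1/2}.
$$
Also $\|F\|_r\le(\max F)^{1-1/r}$. Let $h$ be the binary entropy function in bits. By Jensen's inequality and the concavity of $h$, we have $\sum_j\log_2\|f_j\|_p\ge-n(1-\frac1p)h(q)$. In view of (\ref{size}), inequality (\ref{young}) holds as soon as
$$
\ln\big(1+\tfrac23nq\big)\ge h(q)\ln(4n).
$$
This is true for $n^{-1/10}\le q\le0.3$, because $h(0.3)<0.89$. It is also true for $n^{-10}\le q\le n^{-1/10}$, where the left side is at least $\frac12\min\{1,nq\}\ge\frac12n^{1/10}q$ and the right side is at most $Cq\ln^2n$.

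Let $q<n^{-10}$. Rescale each $f_j$ so that its larger value is $1$, and let $x\le2n^{-9}$ be the largest of the smaller values. The convolution is now the sum of a unit mass at one point, a mass at most $nx$ at its two neighbors, and a remainder of total mass at most $n^2x^2$. Since $p\le3/2$,
$$
\|F\|_r^2\le\|F\|_2^2\le1+Cn^2x^2\le1+x^{3/2}\le\prod_j\|f_j\|_p^2,
$$
which completes the proof.
\end{proof}

We now prove (i). The choice $f_j=(1,x)$ shows that (\ref{young}) implies (\ref{one}). Conversely, suppose that (\ref{young}) fails, and choose probability distributions $f_j$ maximizing $\|f_1*\cdots*f_n\|_r/\prod\|f_j\|_p$. We show that they are all equal, so that (\ref{one}) fails too.

By Lemma~\ref{loc}, $q>0.3$. Hence for each $j$ the convolution $R$ of the other $n-1$ functions has two consecutive positive values. Then $\|R*(1,x)\|_r$ has positive derivative at $x=0$, while $\|(1,x)\|_p=1+o(x)$. So $f_j\ne(1,0)$, and likewise $f_j\ne(0,1)$. After rescaling we can write $f_j=(1,e^{t_j})$.

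Let $F=f_1*\cdots*f_n$. Consider a random vector $\zeta\in\{0,1\}^n$ whose probabilities are proportional to $e^{\sum t_j\zeta_j}F(S)^{r-1}$, where $S=\sum\zeta_j$. As a function of $(t_j)$, the quantity $\ln\|F\|_r$ has gradient $\E\zeta$, and its second derivative in a direction $z$ is $\E\Var(z\cdot\zeta\mid S)+r\Var\E(z\cdot\zeta\mid S)$. At the maximum we therefore have
\begin{align}\label{crit}
\E\zeta_j=a_j:=\frac{e^{pt_j}}{1+e^{pt_j}},\qquad\E\Var(z\cdot\zeta\mid S)\le p\sum_jv_jz_j^2,
\end{align}
where $v_j=a_j(1-a_j)$. Notice that $v_j\ge q_j^2/2$, so $v:=\sum v_j\ge0.045\,n$.

Let $t_i\ne t_j$, and put $\tau=(t_i-t_j)/2$ and $\gamma_{ij}=-\Cov(\zeta_i,\zeta_j)$. The probabilities of $(\zeta_i,\zeta_j)=(1,0)$ and $(0,1)$ have ratio $e^{2\tau}$. By (\ref{crit}) they equal $\sqrt{v_iv_j}\,e^{\pm p\tau}+\gamma_{ij}$. Solving for $\gamma_{ij}$, and using $2\sqrt{v_iv_j}\cosh p\tau=a_i(1-a_j)+a_j(1-a_i)\le1$, we get
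$$
\gamma_{ij}=\sqrt{v_iv_j}\,\frac{\sinh((p-1)\tau)}{\sinh\tau}\ge\frac{(p-1)\sqrt{v_iv_j}}{\cosh p\tau}\ge2(p-1)v_iv_j .
$$

Given $S=k$, the odds of $\zeta_j=1$ are $e^{t_j}R_{k-1}/R_k$, where $R$ is as above. They increase with $k$ because $R$ is log-concave. So $\E(\zeta_i\mid S)$ and $\E(\zeta_j\mid S)$ have nonnegative covariance, and $-\E\Cov(\zeta_i,\zeta_j\mid S)\ge\gamma_{ij}$. The rows of the conditional covariance matrix sum to zero, so
$$
\Var(z\cdot\zeta\mid S)=-\sum_{i<j}\Cov(\zeta_i,\zeta_j\mid S)(z_i-z_j)^2 .
$$
Taking $z_j=t_j-\frac1v\sum v_it_i$ in (\ref{crit}), we obtain
$$
2(p-1)\sum_{i<j}v_iv_j(t_i-t_j)^2\le\frac pv\sum_{i<j}v_iv_j(t_i-t_j)^2 .
$$
By (\ref{size}), $2(p-1)>p/v$ for large $n$. Hence all $t_j$ are equal, and (i) is proved.

\subsection{The role of parity}

From now on $p=p_{n,r}$. Let $J$ be the random variable on $\Lambda=\Z+\frac n2$ with probabilities proportional to $\binom n{n/2+j}^r$. With $x=e^t$, inequality (\ref{one}) reads
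\begin{align}\label{mgf}
\frac1r\ln\E e^{rtJ}\le\frac np\ln\cosh\frac{pt}2 .
\end{align}
By symmetry let $t\ge0$. For $t\ge1$ this holds by Lemma~\ref{loc}, since $1/(1+e)<0.3$.

We compare $J$ with the variable $G$ on $\Lambda$ whose probabilities are proportional to $e^{-j^2/2\sigma^2}$, where $\sigma^2=\frac{n+2}{4r}$. Completing the square gives
\begin{align}\label{gauss}
\E e^{sG}=e^{s^2\sigma^2/2+T(s\sigma^2)},\qquad
T(z):=\ln\frac{\sum_{j\in\Lambda}e^{-(j-z)^2/2\sigma^2}}{\sum_{j\in\Lambda}e^{-j^2/2\sigma^2}} .
\end{align}
Put $w=e^{-2\pi^2\sigma^2}$. By Poisson summation and Jacobi's triple product, $\sum_{k\in\Z}e^{-(k-z)^2/2\sigma^2}$ is proportional to $\prod_{k\ge1}(1+2w^{2k-1}\cos2\pi z+w^{4k-2})$. Thus $T\le0$ for even $n$, while for odd $n$
\begin{align}\label{odd}
T(z)=\sum_{k\ge1}\ln\Big(1+\frac{4w^{2k-1}\sin^2\pi z}{(1-w^{2k-1})^2}\Big).
\end{align}
If $n$ is even or $\sigma^2\ge1/8$, then $T\le C$, and (\ref{gauss}) implies
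\begin{align}\label{mom}
\E G^{2k}\le C\sigma^{2k},\qquad k=1,2,3.
\end{align}

Let $\ell(y)=\ln\binom n{n/2+y}$ for $|y|<b:=\frac n2+1$. From $\frac1z\le\psi'(z)\le\frac1z+\frac1{z^2}$ we get
\begin{align}\label{conc}
-\ell''(y)\ge\frac{2b}{b^2-y^2}\ge\frac4{n+2},
\end{align}
and also $-\ell''(y)\le\frac4{n+2}+C(n^{-2}+y^2n^{-3})$ for $|y|\le n/4$. Hence the weight
$$
\eta(j):=\binom n{n/2+j}^r\binom n{n/2}^{-r}e^{j^2/2\sigma^2},\qquad j\in\Lambda,
$$
is nonincreasing in $|j|$ and satisfies
\begin{align}\label{eta}
1-Cr\Big(\frac{j^2}{n^2}+\frac{j^4}{n^3}\Big)\le\eta(j)\le1 .
\end{align}
(For $|j|>n/4$ the lower bound is negative.) The law of $J$ has density $\eta/\E\eta(G)$ with respect to the law of $G$.

\medskip
\noindent\emph{The cases where $p^*_{n,r}=p_{n,r}$.}
Suppose that $n$ is even, or that $n$ is odd and $r\le(1-\delta)\frac{\pi^2n}{2\ln n}$. In the second case $w\le n^{-1/(1-\delta)}$, so $\sigma^2w=o(1/n)$. In both cases, by (\ref{odd}), (\ref{mom}) and (\ref{eta}),
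$$
T(z)\le\frac1n\min\Big\{1,\frac{z^2}{\sigma^2}\Big\},\qquad\E\eta(G)\ge1-\frac Cn .
$$

Let $t^2\le1/n$. Since $\eta$ is nonincreasing in $|j|$, we have $\E\cosh(rtJ)\le\E\cosh(rtG)$. By (\ref{gauss}) the left side of (\ref{mgf}) is at most $(n+5)t^2/8$. The right side is at least $npt^2/8-Cnt^4\ge(np-C)t^2/8$. As $np\ge n+\frac14\log_2n$, inequality (\ref{mgf}) holds.

Let $1/n\le t^2\le1$, and let $y_t$ maximize $\ell(y)+ty$. By (\ref{conc}), $y_t\le b\tanh(t/2)$. So the maximum, which equals $\ell(0)+\int_0^ty_s\,ds$, is at most $\ell(0)+2b\ln\cosh(t/2)$. Using (\ref{conc}) once more,
$$
\ell(j)+tj\le\ell(0)+(n+2)\ln\cosh\frac t2-\frac{2(j-y_t)^2}{n+2}.
$$
Multiply by $r$, exponentiate, and sum over $j$. It follows that the left side of (\ref{mgf}) is at most
$$
(n+2)\ln\cosh\frac t2+\frac{T(y_t)-\ln\E\eta(G)}r\le n\ln\cosh\frac t2+Ct^2 .
$$
On the other hand, $\frac{d}{ds}\big(\frac1s\ln\cosh\frac{st}2\big)\ge ct^2$ for $1\le s\le2$. Hence the right side of (\ref{mgf}) is at least $n\ln\cosh\frac t2+cn(p-1)t^2$, and (\ref{mgf}) follows from (\ref{size}). Together with (i), this proves (ii) and the first half of (iii).

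\medskip
\noindent\emph{The case where $p^*_{n,r}<p_{n,r}$.}
Let $n$ be odd and $r\ge(1+\delta)\frac{\pi^2n}{2\ln n}$. We show that $r\E J^2>np/4$, so that (\ref{mgf}) fails for small $t$. If $r\ge2n$, this is clear from $J^2\ge1/4$ and $p<2$. Otherwise $\sigma^2\ge1/8$, and (\ref{gauss}) and (\ref{odd}) give
$$
\E G^2=\sigma^2+\sigma^4T''(0)\ge\sigma^2(1+8\pi^2\sigma^2w)\ge\sigma^2(1+w).
$$
By (\ref{eta}) and (\ref{mom}),
$$
r\E J^2\ge r\E\big(G^2\eta(G)\big)\ge\frac{n+2}4\Big(1+w-\frac Cn\Big).
$$
Here $w\ge cn^{-1/(1+\delta)}$, whereas $p-1\le C\ln n/n$ by (\ref{size}). So $r\E J^2>np/4$ for large $n$, and the proof of Theorem~\ref{large} is complete.\qed

\end{document}
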